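\documentclass{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\newtheorem{ex}{Example}[section]

\def\C{{\mathbb C}}
\def\H{{\mathbb H}}
\def\N{{\mathbb N}}
\def\R{{\mathbb R}}
\def\W{{\mathbb W}}
\def\Z{{\mathbb Z}}
\def\CE{{\mathcal E}}
\def\CH{{\mathcal H}}
\def\CL{{\mathcal L}}
\def\fa{{\mathfrak a}}
\def\fg{{\mathfrak g}}
\def\eps{\varepsilon}
\def\la{\langle}
\def\ra{\rangle}
\DeclareMathOperator{\ad}{ad}

\begin{document}

\title[Hardy's theorem on stratified groups]
{Hardy's theorem and the heat kernel on stratified groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The heat kernel form of Hardy's uncertainty principle is shown to be false
for general stratified groups. In every step $r\geq 4$ there are groups on
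which, for arbitrary $a,b>0$, some non-zero function is dominated by the heat
kernel $q_a$ while its Fourier transform is dominated by that of $q_b$.
For the Heisenberg group we settle the equality case $a=b$: it does not
characterize the heat kernel, even up to convolution in the central variable.
\end{abstract}

\maketitle

\renewcommand{\theequation}{\thesection.\arabic{equation}}

\section{Introduction}

Hardy's theorem \cite{H} singles out the Gaussians by their decay and the
decay of their Fourier transforms. It has been carried over to many Lie
groups, with the heat kernel taking the part of the Gaussian. Sharp results
are available for non-compact symmetric spaces (cf.\ \cite{NR,T2}). For
nilpotent groups the picture has remained incomplete. There is a version for
all simply connected nilpotent groups (cf.\ \cite{KK}), but it assumes
Euclidean Gaussian decay in every coordinate, which already excludes the heat
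kernel of the Heisenberg group. This paper deals with the version which is
formulated in terms of the heat kernel itself.

Let $G$ be a stratified group, $\CL\geq0$ its sublaplacian and $q_t$ the
associated heat kernel. For $a,b>0$ let $\CH(a,b)$ be the space of measurable
functions $f$ on $G$ such that, for some constant $C$,
\begin{equation}\label{hardy}
|f|\leq C\,q_a,\qquad \pi(f)^*\pi(f)\leq C\,\pi(q_{2b})
\quad(\pi\in\widehat G).
\end{equation}
For $G=\R^N$, Hardy's theorem says that $\CH(a,b)=\{0\}$ if $a<b$ and that
$\CH(a,a)=\C q_a$. Thangavelu proved the first assertion for the Heisenberg
group $\H$ (cf.\ \cite{T1,T2}), and there are extensions to groups of step
two (cf.\ \cite{PT}). Two questions go back to this work and, as far as we
know, have stayed open. Is $\CH(a,b)=\{0\}$ for $a<b$ on every stratified
group? And does the case $a=b$ characterize the heat kernel of $\H$?

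Both answers are negative, and the first is negative whatever the ratio
$b/a$. Our main result (Theorems \ref{thm:flow} and \ref{thm:main}) concerns
a class of groups which has members in every step $r\geq4$. It contains a
group of dimension six, as well as the free nilpotent group of step four on
two generators. For these groups
\begin{equation}\label{main}
\bigcap_{b>0}\CH(a,b)\neq\{0\}\qquad\text{for every } a>0,
\end{equation}
and if $r\geq5$ a single non-zero function belongs to all the spaces
$\CH(a,b)$. In fact we find $f\neq0$ for which $e^{-\zeta\CL}f$ has Gaussian
decay at a fixed rate for {\it all complex} times $\zeta$. Among groups with
two generators, step four is the lowest in which Hardy's theorem fails. We do
not decide the case of step three with three or more generators.

The second question needs a word of explanation. Central translates of $q_a$
lie in $\CH(a,a)$. The most one can hope for is therefore that
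$f^\lambda=c(\lambda)q_a^\lambda$, where $f^\lambda$ is the Fourier transform
in the central variable. The characterizations of this kind in \cite{T1,T2}
assume a separate Gaussian bound on each $f^\lambda$. We show that under
\eqref{hardy} with $a=b$ one has
\begin{equation}\label{moments}
\int_\R \xi^k f(x,\xi)\,d\xi=P_k(x)\,e^{-|x|^2/4a}
\end{equation}
with polynomials $P_k$ of degree at most $k$, that these polynomials
determine $f$, and that any finite number of them can be prescribed
{\it freely} (Theorem \ref{thm:heis}). Moreover, non-zero solutions persist
when both bounds are improved by an arbitrary polynomial factor.

Our method comes from the study of the heat kernel transform on $\H$ by
Kr\"otz, Thangavelu and Xu \cite{KTX}. They pass to a family of
$\lambda$-twisted problems, solve these one at a time, and return to the
group by integrating along lines in the complex $\lambda$-plane. We use this
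scheme to build functions with prescribed decay. In higher step we apply it to
the commutator subgroup instead of the centre. The twisted Laplacians then
carry polynomial magnetic fields, and a growing field confines. This last
fact, and the commutator argument for it, are classical
(cf.\ \cite{AHS,HM}). So is the use of exponential weights in resolvent
estimates (cf.\ \cite{CT}).

The paper is arranged as follows. Section 2 fixes the notation and introduces
the twisted Laplacians and our class of groups. In Section 3 we approximate
functions of the twisted Laplacian by entire functions of $\lambda$. These
estimates are put together in Section 4, where \eqref{main} is proved.
Section 5 treats the equality case on the Heisenberg group. The appendix
proves Hardy's theorem in step three with two generators.

\numberwithin{equation}{subsection}

\section{The heat kernel on a stratified group}

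\subsection{Notation}

Let $\fg=V_1\oplus\cdots\oplus V_r$ be a stratified Lie algebra of step $r$.
Thus $[V_1,V_j]=V_{j+1}$, with $V_r\neq\{0\}$ and $V_{r+1}=\{0\}$. We
identify $V_1$ with $\R^N$ by means of a basis $X_1,\dots,X_N$, and we regard
the elements of $\fg$ as left invariant vector fields on the simply connected
group $G$. The dilation $\delta_s$ acts on $V_j$ by $s^j$. We write $|g|$ for
a homogeneous norm; any two of these are equivalent. Convolution and Fourier
transform are given by
$$(f*h)(g)=\int_G f(g')h(g'^{-1}g)\,dg',\qquad
\pi(f)=\int_G f(g)\pi(g)\,dg ,$$
so that $\pi(f*h)=\pi(f)\pi(h)$.

We put $\la x\ra=(1+|x|^2)^{1/2}$, and $\|\cdot\|$ stands for a Hilbert space
norm or an operator norm. The letters $c,C$ denote positive constants which
may change from line to line.

\subsection{The heat kernel}

The sublaplacian $\CL=-\sum X_j^2$ is the self-adjoint operator on $L^2(G)$
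attached to the form $\sum\|X_jf\|^2$. One has $e^{-t\CL}f=f*q_t$, where
$q_t$ is a positive Schwartz function with $q_t(g^{-1})=q_t(g)$ and
$q_s*q_t=q_{s+t}$ (see \cite{FS}). We shall use the Gaussian lower bound
\cite[Chapter IV]{VSC}: for each $a>0$ there is $M_a>0$ with
\begin{equation}\label{lower}
q_a(g)\geq M_a^{-1}e^{-M_a|g|^2}\qquad(g\in G).
\end{equation}
If $f=h*q_b$ with $h\in L^1(G)$, then
\begin{equation}\label{factor}
\pi(f)^*\pi(f)=\pi(q_b)\pi(h)^*\pi(h)\pi(q_b)\leq\|h\|_{L^1}^2\,\pi(q_{2b})
\end{equation}
for every unitary representation $\pi$.

\subsection{The $\lambda$-twisted Laplacians}

Assume now that $G$ is {\it metabelian}, which means that
$\fa=V_2\oplus\cdots\oplus V_r$ is abelian. We use the coordinates
$(x,p)\mapsto\exp(p)\exp(x)$ with $x\in V_1$ and $p\in\fa$. Haar measure is
then $dx\,dp$, and
$$X_j=\partial_{x_j}+\alpha_j(x)\cdot\partial_p,\qquad
Y=(e^{\ad x}Y)\cdot\partial_p\quad(Y\in\fa).$$
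Here $\alpha_j:V_1\to\fa$ is a polynomial map. Because of the dilations, its
$V_k$-component is homogeneous of degree $k-1$.

For $\lambda\in\fa^*$ set
$$f^\lambda(x)=\int_\fa e^{i\lambda(p)}f(x,p)\,dp,\qquad
A_j^\lambda(x)=\lambda(\alpha_j(x)),\qquad
D_j=\partial_{x_j}-iA_j^\lambda .$$
Then $(X_jf)^\lambda=D_jf^\lambda$ and
\begin{equation}\label{field}
[D_j,D_k]=-iB^\lambda_{jk},\qquad
B^\lambda_{jk}(x)=\lambda\big(e^{\ad x}[X_j,X_k]\big).
\end{equation}
The {\it $\lambda$-twisted Laplacian} $L_\lambda=-\sum D_j^2$ is the
self-adjoint operator on $L^2(\R^N)$ attached to the form
$\|Du\|^2=\sum\|D_ju\|^2$. For this form, as for that of $\CL$, the test
functions are dense in the maximal domain. By the Plancherel theorem in $p$,
the form of $\CL$ is the direct integral of the twisted forms. Hence
\begin{equation}\label{fibre}
(\Psi(\CL)f)^\lambda=\Psi(L_\lambda)f^\lambda
\quad\text{for almost all }\lambda
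\end{equation}
whenever $\Psi$ is a Borel function and $f$ is in the domain of $\Psi(\CL)$.

\subsection{Confining groups}

We call a metabelian stratified group of step $r\geq4$ {\it confining} if
there is $\nu^\circ\in V_r^*$ such that
\begin{equation}\label{confining}
\nu^\circ\big((\ad x)^{r-2}V_2\big)\neq\{0\}
\qquad\text{for all } x\in V_1\setminus\{0\}.
\end{equation}

\begin{ex}\label{ex}
Let $B$ be a closed $2$-form on $\R^N$ which vanishes only at the origin and
whose coefficients $B_{jk}(y)$ are homogeneous polynomials of degree $r-2$.
Write $B=dA$ with a polynomial $1$-form $A$, and let $\fg$ be generated by
the vector fields $X_j=\partial_{y_j}+A_j(y)\partial_s$ on $\R^{N+1}$. For
$k\geq2$ the space $V_k$ is spanned by the fields
$(\partial^\gamma B_{ij})\partial_s$ with $|\gamma|=k-2$. Thus $\fg$ is
stratified and metabelian of step $r$, and
$$(\ad x)^{r-2}[X_j,X_k]=(r-2)!\,B_{jk}(x)\,\partial_s .$$
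So the group is confining.

(a) The form $B=(y_1^2+y_2^2)\,dy_1\wedge dy_2$ gives the six-dimensional
algebra of step four with
$$[X_1,X_2]=T,\qquad [X_j,T]=Y_j,\qquad [X_1,Y_1]=[X_2,Y_2]=Z .$$
The free nilpotent algebra of step four on two generators is metabelian and
maps onto this one. Pulling back $\nu^\circ$ shows that it is confining too.

(b) An example in any step $r\geq4$ is obtained from
$$B=y_1^{r-2}dy_1\wedge dy_2+y_2^{r-2}dy_2\wedge dy_3
+y_3^{r-2}dy_3\wedge dy_1 .$$
\end{ex}

\section{The $\lambda$-twisted Laplacian at complex parameters}

Let $G$ be confining. Our aim is to control the dependence on $\lambda$ of
the operators $\Psi_\zeta(L_\lambda)$, where
$$\Psi_\zeta(E)=e^{-E^2-\zeta E}\qquad(\zeta\in\C).$$
The potentials $A^\lambda_j$ grow too fast for a direct analytic continuation
in $\lambda$. We therefore continue the Dirichlet problem on a large ball, and
show that the truncation costs very little.

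\subsection{A lower bound}

Write $\lambda=(\mu,\nu)$ with $\mu\in V_2^*$ and
$\nu\in(V_3\oplus\cdots\oplus V_r)^*$. We extend $\nu^\circ$ by zero to the
other layers.

\begin{lem}\label{lem:coercive}
There are a closed ball $U$ with centre $\nu^\circ$ and constants $c_0,C_0>0$
such that
$$c_0\int_{\R^N}\la x\ra^{r-2}|u|^2\,dx\leq\|Du\|^2+C_0\la\mu\ra\|u\|^2$$
for all $\lambda\in V_2^*\times U$ and all $u$ in the form domain of
$L_\lambda$.
\end{lem}

\begin{proof}
Let $B^\circ_{jk}$ be the polynomials \eqref{field} for
$\lambda=(0,\nu^\circ)$. They are homogeneous of degree $r-2$, and
\eqref{confining} gives $\sum(B^\circ_{jk})^2\geq c|x|^{2r-4}$. The functions
$\beta_{jk}=\la x\ra^{2-r}B^\circ_{jk}$ are bounded and have bounded
gradients. Since
$$|B^\lambda_{jk}-B^\circ_{jk}|\leq C|\mu|+C|\nu-\nu^\circ|\la x\ra^{r-2},$$
a sufficiently small $U$ ensures that
$$\sum_{j,k}\beta_{jk}B^\lambda_{jk}\geq c\la x\ra^{r-2}-C\la\mu\ra .$$
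On the other hand, for a test function $u$, integration by parts in
\eqref{field} yields
\begin{align*}
\Big|\int\beta_{jk}B_{jk}^\lambda|u|^2\,dx\Big|
&=\big|\la D_ju,D_k(\beta_{jk}u)\ra-\la D_ku,D_j(\beta_{jk}u)\ra\big|\\
&\leq C\big(\|Du\|^2+\|u\|^2\big).
\end{align*}
This proves the assertion for test functions. Density and Fatou's lemma give
the general case.
\end{proof}

\subsection{Complex perturbations}

For $2\leq R\leq\infty$ let $\Omega_R=\{x\in\R^N:|x|<R\}$. Given a real
$\lambda$ and $W\in L^\infty(\Omega_R,\C^N)$, consider the form
$$Q(u,u')=\sum_j\big\la (D_j+W_j)u,\,(D_j-\overline{W_j})u'\big\ra$$
on the closure of $C_c^\infty(\Omega_R)$ for the norm $\|Du\|+\|u\|$. As $W$
is bounded, $Q$ is closed and sectorial. It defines an $m$-sectorial operator
$L_{\lambda,R,W}$, the Dirichlet realization of $-\sum(D_j+W_j)^2$. The
spectrum of such an operator lies in the closure of the numerical range of
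$Q$. Outside this set the norm of the resolvent is at most the reciprocal of
the distance to it (see \cite[Chapters V and VI]{K}).

For $\Lambda\geq3$ let $\Gamma_\Lambda$ be the positively oriented boundary
of the open sector
$$\Sigma_\Lambda=\{E\in\C:\ |\Im E|<\tfrac12(\Re E+\Lambda)\}.$$
A point $t\geq0$ has distance $(t+\Lambda)/\sqrt5$ from $\Gamma_\Lambda$. At
the points $E=-\Lambda+t(1\pm i/2)$ of $\Gamma_\Lambda$ we have
$\Re E^2\geq t^2/4-\Lambda^2$, and therefore
\begin{equation}\label{contour}
\int_{\Gamma_\Lambda}\la E\ra\,|\Psi_\zeta(E)|\,|dE|
\leq C_\zeta\,e^{2\Lambda^2}.
\end{equation}
From here until the end of Section 4, $C_\zeta$ denotes a locally bounded
function of $\zeta$. All other constants are independent of $\zeta$, and no
constant depends on $\lambda$ or $R$.

\begin{lem}\label{lem:resolvent}
There are $\eps_0>0$ and $C_1\geq3$ with the following property. Let
$\lambda\in V_2^*\times U$ and $T\geq0$, and let $W$ be bounded with
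\begin{equation}\label{W}
|W(x)|^2\leq\eps_0\la x\ra^{r-2}+T\qquad(x\in\Omega_R).
\end{equation}
Put $\Lambda=C_1(\la\mu\ra+T)$. Then every $E\notin\Sigma_\Lambda$ is in the
resolvent set of $L_{\lambda,R,W}$, and $\|(L_{\lambda,R,W}-E)^{-1}\|\leq1$.
\end{lem}

\begin{proof}
Let $\|u\|=1$ and $t=\|Du\|^2$. With $\eps_0=c_0/72$, Lemma
\ref{lem:coercive} gives
$$|Q(u,u)-t|\leq2\sqrt t\,\|Wu\|+\|Wu\|^2\leq\frac t8+9\|Wu\|^2
\leq\frac t4+C_0\la\mu\ra+9T .$$
For large $C_1$ the right hand side is at most $(t+\Lambda)/\sqrt5-1$. So the
numerical range has distance at least $1$ from the complement of
$\Sigma_\Lambda$.
\end{proof}

For $L=L_{\lambda,R,W}$ as in the lemma we set
\begin{equation}\label{dunford}
\Psi_\zeta(L)=\frac1{2\pi i}\int_{\Gamma_\Lambda}
\Psi_\zeta(E)(E-L)^{-1}\,dE .
\end{equation}
The integral does not change when $\Lambda$ is increased. For $W=0$ it is the
operator given by the spectral theorem. By \eqref{contour},
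\begin{equation}\label{opbound}
\|\Psi_\zeta(L)\|\leq C_\zeta\,e^{C|\mu|^2+CT^2}.
\end{equation}

\subsection{Approximation by entire functions of $\lambda$}

Fix $v\in C_c^\infty(\R^N)$ with support in the open unit ball and $\|v\|=1$.
Let $R<\infty$. For {\it complex} $\lambda$ we write $L_{\lambda,R}$ for the
Dirichlet realization of $-\sum(\partial_{x_j}-iA_j^\lambda)^2$ on
$\Omega_R$. If $\lambda$ is real and $\lambda'$ is complex, then
\begin{equation}\label{shift}
L_{\lambda+\lambda',R}=L_{\lambda,R,W}\qquad\text{with } W=-iA^{\lambda'} .
\end{equation}
The forms of these operators have the common domain $H_0^1(\Omega_R)$ and
depend polynomially on the parameter. So their resolvents are holomorphic in
the parameter \cite[Section VII.4]{K}. Taking $T\geq\sup|W|^2$ in Lemma
\ref{lem:resolvent}, we see that one contour in \eqref{dunford} serves for
any bounded set of parameters. Hence
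$$u_R(\lambda)=\Psi_\zeta(L_{\lambda,R})v$$
is an entire function of $\lambda$ with values in
$L^2(\Omega_R)\subset L^2(\R^N)$. We compare it with
$$u(\lambda)=\Psi_\zeta(L_\lambda)v\qquad(\lambda\in\fa^*).$$
Fix a basis $(e_l)$ of $\fa^*$ with $e_l\in V_{j_l}^*$, and put
\begin{equation}\label{kappa}
\kappa=2\quad\text{if } r=4,\qquad \kappa=\tfrac{13}6\quad\text{if } r\geq5 .
\end{equation}
In both cases $\kappa\leq r/2$, $\kappa<3$ and $12(\kappa-2)<\kappa$.

\begin{prop}\label{prop:approx}
There is $\eps\in(0,1)$ such that the following holds for all
$\lambda\in V_2^*\times U$ and $2\leq R<\infty$.

{\rm (i)} $\|u(\lambda)-u_R(\lambda)\|\leq
C_\zeta\,e^{C|\mu|^2}e^{-cR^{r/2}}$.

{\rm (ii)} If $\theta\in\C$ and $|\theta|\leq\eps R^{\kappa-j_l}$, then
$$\|u_R(\lambda+\theta e_l)\|\leq
C_\zeta\exp\big(C|\mu|^2+CR^{12(\kappa-2)}\big).$$
\end{prop}

\begin{proof}
(i) Let $\Lambda=C_1\la\mu\ra$ and $E\in\Gamma_\Lambda$. Put
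$$w=(L_\lambda-E)^{-1}v,\qquad w_R=(L_{\lambda,R}-E)^{-1}v .$$
The function $\phi(x)=c\min(|x|,R)^{r/2}$ is bounded and Lipschitz. For small
$c$ the field $W=-\nabla\phi$ satisfies \eqref{W} on $\R^N$ with $T=0$. As
$e^\phi L_\lambda e^{-\phi}=L_{\lambda,\infty,W}$, Lemma \ref{lem:resolvent}
gives $\|e^\phi w\|\leq\|e^\phi v\|\leq C$. Thus
\begin{equation}\label{tail}
\|w\|_{L^2(|x|\geq R/2)}\leq Ce^{-cR^{r/2}} .
\end{equation}
Choose $\chi\in C_c^\infty(\Omega_R)$ which equals $1$ for $|x|\leq R/2$ and
whose $C^2$-norm is bounded independently of $R$. By elliptic regularity
$\chi w\in C_c^\infty(\Omega_R)$, and
$$(L_{\lambda,R}-E)(\chi w-w_R)
=w\,\Delta\chi-2\sum_jD_j(w\,\partial_j\chi).$$
The operator $L_{\lambda,R}$ is self-adjoint and non-negative, and $E$ has
distance at least $1$ from $[0,\infty)$. Passing to adjoints we get
$$\|(L_{\lambda,R}-E)^{-1}D_j\|\leq
\sup_{t\geq0}\frac{\sqrt t}{|t-E|}\leq C\la E\ra .$$
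With \eqref{tail} this shows that $\|w-w_R\|\leq C\la E\ra e^{-cR^{r/2}}$.
Now insert this in \eqref{dunford} and use \eqref{contour}.

(ii) Write $j=j_l$. We apply \eqref{shift} with $\lambda'=\theta e_l$. Then
$$|W(x)|\leq C\eps R^{\kappa-j}|x|^{j-1}\qquad(x\in\Omega_R).$$
If $j\geq\kappa$, the right hand side is at most $C\eps|x|^{\kappa-1}$. As
$2\kappa-2\leq r-2$, condition \eqref{W} holds with $T=0$ once $\eps$ is
small. If $j<\kappa$, then $j=2$ and $r\geq5$. With $s=CR^{\kappa-2}$ we have
$$|W(x)|^2\leq s^2|x|^2\leq\eps_0|x|^3+\eps_0^{-2}s^6 ,$$
so that \eqref{W} holds with $T=CR^{6(\kappa-2)}$. In either case
\eqref{opbound} gives the assertion.
\end{proof}

\section{The failure of Hardy's theorem}

We now return to the group by Fourier inversion in $\lambda$. The variables
$\mu$ and $\nu$ have to be treated differently. Gaussian decay on $G$ means
exponential decay along $V_2$, and this forces analyticity in $\mu$. Along
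$V_j$ with $j\geq3$ it only means decay like $e^{-c|p|^{2/j}}$, which is
compatible with compact support in $\nu$. So we may discard all $\nu$ outside
$U$.

\subsection{Gaussian decay at all complex times}

\begin{thm}\label{thm:flow}
Let $G$ be confining and let $\kappa$ be given by \eqref{kappa}. There are
$c>0$ and a non-zero $f\in L^2(G)$, lying in the domain of $e^{-\zeta\CL}$
for every $\zeta\in\C$, such that
$$|e^{-\zeta\CL}f(g)|\leq C_\zeta\,e^{-c|g|^\kappa}
\qquad(g\in G,\ \zeta\in\C).$$
\end{thm}

\begin{proof}
Since $3/\kappa>1$, there is a non-zero smooth function $\psi(\nu)$ with
support in $U$ which is of Gevrey class $3/\kappa$. In particular its
derivatives in the coordinate directions satisfy
$|\partial_l^k\psi|\leq C^{k+1}k^{3k/\kappa}$. Let
$\gamma(\mu)=\exp(-\sum\mu_l^4)$, where the $\mu_l$ are the coordinates of
$\mu$. Define a Schwartz function $h$ on $G$ by
$h^\lambda(x)=\gamma(\mu)\psi(\nu)v(x)$, and put
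$$f=e^{-\CL^2}h,\qquad f_\zeta=e^{-\zeta\CL}f=\Psi_\zeta(\CL)h .$$
By the spectral theorem $f\neq0$, and $f_\zeta\in L^2(G)$ for all $\zeta$.
According to \eqref{fibre},
$$f_\zeta(\cdot,p)=(2\pi)^{-\dim\fa}\int_{\fa^*}
e^{-i\lambda(p)}\gamma(\mu)\psi(\nu)u(\lambda)\,d\lambda .$$
Let $f_{\zeta,R}(\cdot,p)$ be the same integral with $u_R$ in place of $u$.
Proposition \ref{prop:approx}(i) gives
\begin{equation}\label{close}
\|f_\zeta(\cdot,p)-f_{\zeta,R}(\cdot,p)\|\leq C_\zeta e^{-cR^\kappa}
\qquad(p\in\fa,\ R\geq2).
\end{equation}
As $f_{\zeta,R}(\cdot,p)$ vanishes outside $\Omega_R$, it follows that
\begin{equation}\label{xdecay}
\|f_\zeta(\cdot,p)\|_{L^2(|x|\geq R)}\leq C_\zeta e^{-cR^\kappa}.
\end{equation}

Next we prove decay in $p$. Put $p_l=e_l(p)$ and
$[p]=\max_l|p_l|^{1/j_l}$. Suppose that $[p]\geq2$. We take $R=[p]$ and
choose $l$ with $|p_l|=R^j$, where $j=j_l$. Let $\rho=\eps R^{\kappa-j}$. For
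complex $\mu'$ we have
$|\gamma(\mu+\mu')|\leq\exp(-c|\mu|^4+C|\mu'|^4)$. Hence Proposition
\ref{prop:approx}(ii) and Cauchy's inequalities show that
$$\|\partial_l^k(\gamma u_R)(\lambda)\|\leq k!\,\rho^{-k}M(\mu),\qquad
M(\mu)=C_\zeta\exp\big(-|\mu|^2+CR^{12(\kappa-2)}\big),$$
for $\lambda\in V_2^*\times U$ and all $k\geq 0$. By the Leibniz rule,
$$\|\partial_l^k(\psi\gamma u_R)(\lambda)\|\leq
CM(\mu)\big(Ck^{3/\kappa}+k/\rho\big)^k .$$
If $j=2$, the term $Ck^{3/\kappa}$ is absent, because $\psi$ does not depend
on $\mu$. Let $k$ be the integer part of $\eps_1R^\kappa$, where
$0<\eps_1<1$. Then $k/\rho\leq\eps_1\eps^{-1}R^j$, and
$k^{3/\kappa}\leq\eps_1R^j$ if $j\geq3$. For small $\eps_1$ the expression in
brackets is thus at most $e^{-1}|p_l|$. We integrate by parts $k$ times in
the direction $e_l$ and obtain
$$\|f_{\zeta,R}(\cdot,p)\|\leq
C_\zeta\exp\big(-\eps_1R^\kappa+CR^{12(\kappa-2)}\big)
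\leq C_\zeta e^{-cR^\kappa}.$$
Together with \eqref{close} this yields
\begin{equation}\label{pdecay}
\|f_\zeta(\cdot,p)\|\leq C_\zeta e^{-c[p]^\kappa}\qquad([p]\geq2).
\end{equation}
We may use the homogeneous norm $|(x,p)|=\max(|x|,[p])$. Integrating the
square of \eqref{xdecay} over $[p]\leq R$, and that of \eqref{pdecay} over
$[p]\geq R$, we find
\begin{equation}\label{L2decay}
\|f_\zeta\|_{L^2(|g|\geq R)}\leq C_\zeta e^{-cR^\kappa}\qquad(R\geq2).
\end{equation}

It remains to make this pointwise. We have $f_\zeta=f_{\zeta-1}*q_1$ and
$Yf_\zeta=f_{\zeta-1}*Yq_1$ for $Y\in\fg$. By the Cauchy--Schwarz inequality,
$f_\zeta$ is therefore bounded, and Lipschitz for a left invariant Riemannian
metric, with constants $C_\zeta$. Let $O_\tau$ be the Riemannian ball of
radius $\tau\leq1$ about the identity. Averaging over $gO_\tau$ gives
$$|f_\zeta(g)|\leq C_\zeta\tau+C\tau^{-(\dim G)/2}
\|f_\zeta\|_{L^2(gO_\tau)}.$$
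For large $|g|$ the set $gO_1$ lies in $\{g':|g'|\geq c|g|\}$. We apply
\eqref{L2decay} and choose $\tau=e^{-c'|g|^\kappa}$ with $c'$ small. The
theorem follows.
\end{proof}

\subsection{The main theorem}

\begin{thm}\label{thm:main}
Let $G$ be confining of step $r\geq4$, for instance one of the groups in
Example \ref{ex}. For each $a>0$ there is a non-zero function which belongs
to $\CH(a,b)$ for all $b>0$. If $r\geq5$, there is a non-zero function which
belongs to $\CH(a,b)$ for all $a,b>0$.
\end{thm}

\begin{proof}
Take $f$ from Theorem \ref{thm:flow} and put $F=f\circ\delta_s$ with $s>0$.
Since $\CL$ is homogeneous of degree two,
$e^{b\CL}F=(e^{bs^2\CL}f)\circ\delta_s$. This function is integrable and
$F=(e^{b\CL}F)*q_b$. By \eqref{factor}, the second inequality in
\eqref{hardy} holds for every $b$. Further,
$|F(g)|\leq Ce^{-cs^\kappa|g|^\kappa}$. By \eqref{lower}, the first
inequality holds for a given $a$ as soon as $s$ is large. If $r\geq5$, then
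$\kappa>2$, and it holds with $s=1$ for every $a$.
\end{proof}

\begin{rem}
For $\zeta=it$ we obtain non-zero solutions of the free Schr\"odinger
equation on $G$ which decay, at every time, faster than a prescribed Gaussian
$e^{-M|g|^2}$. So Gaussian decay at two times does not force a solution to
vanish. For groups of step two, uniqueness theorems of this type are proved
in \cite{BTD,LM}.
\end{rem}

\section{The equality case on the Heisenberg group}

In this section we study $\CH(a,a)$ for the Heisenberg group, together with
its polynomially weighted variants. By dilation we may take $a=1$. Here
$f^\lambda$ is analytic in $\lambda$, so no part of the spectrum can be
discarded. We first show that this causes some rigidity at $\lambda=0$. Then
we deform the exponent of the twisted heat kernel, and find that there is no
further restriction at any finite order.

\subsection{Notation}

Let $\H=\R^{2n}\times\R$ with the product
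$$(x,\xi)(x',\xi')=\big(x+x',\,\xi+\xi'+\tfrac12\omega(x,x')\big),$$
where $\omega$ is the standard symplectic form. The following facts can be
found in \cite[Chapter 2]{T2}. One has
$(f*h)^\lambda=f^\lambda*_\lambda h^\lambda$, with the twisted convolution
$$(F*_\lambda F')(x)=\int_{\R^{2n}}F(x')F'(x-x')
e^{\frac i2\lambda\omega(x',x)}\,dx' .$$
The twisted heat kernel is
\begin{equation}\label{mehler}
q_t^\lambda(x)=\Big(\frac{\lambda}{4\pi\sinh t\lambda}\Big)^n
e^{-\frac14\lambda\coth(t\lambda)\,x\cdot x}.
\end{equation}
As $q_t$ is positive and the right hand side is holomorphic for
$|\Im\lambda|<\pi/t$, the integral defining $q_t^\lambda$ converges in this
strip and \eqref{mehler} remains valid there.

For real $\lambda\neq0$ let $\pi_\lambda$ be the Schr\"odinger representation
with central character $e^{i\lambda\xi}$. Then
$\pi_\lambda(f)=\W_\lambda(f^\lambda)$. The Weyl transform $\W_\lambda$ turns
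twisted convolution into composition and maps $L^2(\R^{2n})$ onto the
Hilbert--Schmidt operators, with
$\|F\|^2=(|\lambda|/2\pi)^n\|\W_\lambda F\|_{HS}^2$. The Hermite operator
$H_\lambda=d\pi_\lambda(\CL)$ has the eigenvalues $(2|\beta|+n)|\lambda|$,
$\beta\in\N_0^n$, and $\pi_\lambda(q_t)=e^{-tH_\lambda}$.

The Carnot--Carath\'eodory distance $d=d(x,\xi)$ from the identity is
comparable to $|x|+|\xi|^{1/2}$ and is given by
\begin{equation}\label{distance}
\tfrac14d^2=\sup_{|s|<\pi}\big(s\xi+\tfrac14|x|^2s\cot s\big).
\end{equation}
Indeed, for $x\neq0$ the maximum is attained where
$4\xi=|x|^2(s/\sin^2s-\cot s)$, and \eqref{distance} becomes the usual
formula $d=|x|\,s/\sin s$. The sharp heat kernel estimate (see \cite{E}, and
also \cite{BGG}) reads
$$q_1(x,\xi)\asymp\frac{1+d^{2n-2}}{1+(|x|d)^{n-1/2}}\,e^{-d^2/4}.$$
With \eqref{distance} it shows that the central translates of $q_1$ are
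$O(q_1)$. Since $|x|\leq d$, it also implies
\begin{equation}\label{sharp}
q_1(x,\xi)\geq c\,(1+d)^{-1}e^{-d^2/4}.
\end{equation}

For $m\in\Z$ let $\CE_m$ be the space of measurable functions $f$ on $\H$
such that, for some $C$ and all real $\lambda\neq0$,
\begin{equation}\label{Em}
|f|\leq C(1+d)^mq_1,\qquad
\pi_\lambda(f)^*\pi_\lambda(f)\leq C(1+H_\lambda)^me^{-2H_\lambda}.
\end{equation}
The $\pi_\lambda$ are dense in $\widehat\H$, so $\CE_0=\CH(1,1)$. For
$f\in\CE_m$ and $k\in\N_0$ we put
$$P_k[f](x)=e^{|x|^2/4}\int_\R\xi^kf(x,\xi)\,d\xi
=i^{-k}e^{|x|^2/4}\,\partial_\lambda^kf^\lambda(x)\big|_{\lambda=0}.$$
A polynomial of negative degree is understood to be zero.

\subsection{Rigidity at $\lambda=0$}

We need Hardy's theorem with polynomial factors (see \cite{BDJ,T2}). It
states that if $F$ and $\widehat F(\eta)=\int F(x)e^{-i\eta\cdot x}dx$ are
both bounded by a polynomial times $e^{-|\cdot|^2/2}$, then $F$ is a
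polynomial times $e^{-|x|^2/2}$.

\begin{prop}\label{prop:rigid}
Let $f\in\CE_m$. Then $P_k[f]$ agrees almost everywhere with a polynomial of
degree at most $k+m$. If all $P_k[f]$ vanish, then $f=0$.
\end{prop}

\begin{proof}
Formula \eqref{mehler} at $\lambda=\pm i\pi/2$ shows that
$\int e^{\pi|\xi|/2}q_1(x,\xi)\,d\xi$ is bounded in $x$. So $f^\lambda(x)$ is
holomorphic for $|\Im\lambda|<\pi/2$, and it is bounded for
$|\Im\lambda|\leq1$ uniformly in $x$. The last assertion follows.

The same formula at $\lambda=\pm i/\la x\ra$ gives
$$\int_\R e^{|\xi|/\la x\ra}q_1(x,\xi)\,d\xi\leq Ce^{-|x|^2/4}.$$
As $c\la x\ra\leq1+d\leq C\la x\ra(1+|\xi|/\la x\ra)$, we conclude that
\begin{equation}\label{growth}
|P_k[f](x)|\leq C_k\la x\ra^{k+m}.
\end{equation}
It thus suffices to prove that $P_k[f]$ is a polynomial.

Let $0<|\lambda|\leq\delta\leq\frac14$ and $t=1-\delta$. Testing \eqref{Em}
on the eigenvectors of $H_\lambda$, we find
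$$\|\pi_\lambda(f)e^{tH_\lambda}\|_{HS}^2
\leq C\delta^{-|m|}\operatorname{tr}e^{-\delta H_\lambda}
\leq C\delta^{-|m|-n}|\lambda|^{-n}.$$
Hence $f^\lambda=g*_\lambda q_t^\lambda$ for some $g$ with
$\|g\|^2\leq C\delta^{-|m|-n}$. In other words, $f^\lambda$ is in the image
of the $\lambda$-twisted heat kernel transform of \cite{KTX}, and the
convolution integral extends it to an entire function on $\C^{2n}$. At the
point $x+iy$ the twisting factor has modulus at most
$\exp\big(\frac\delta2(|x-x'|^2+|x|^2+|y|^2)\big)$. Also
$1\leq\lambda\coth t\lambda\leq1+3\delta$. The Cauchy--Schwarz inequality
therefore gives
$$|f^\lambda(x+iy)|\leq
C\|g\|\exp\big(\tfrac18|x|^2+(\tfrac14+2\delta)|y|^2\big).$$
Put $F^\lambda(x)=e^{-x\cdot x/4}f^\lambda(x)$. Moving the domain of
integration to $\R^{2n}-i\eta$, we obtain
$$|\widehat{F^\lambda}(\eta)|\leq
C\|g\|\,e^{-|\eta|^2/2+2\delta|\eta|^2}\qquad(\eta\in\R^{2n}).$$

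Now fix $\eta$, take $\delta=\frac14\la\eta\ra^{-2}$, and consider
$S(\lambda)=e^{|\eta|^2/2}\widehat{F^\lambda}(\eta)$. This function is
holomorphic near the closed unit disc and bounded on it by
$Ce^{|\eta|^2/2}$. On $[-\delta,\delta]$ it is bounded by
$C\la\eta\ra^{|m|+n}$. Its Taylor polynomial of degree
$\ell=k+\lceil\la\eta\ra^2\rceil$ differs from it on $[-\delta,\delta]$ by at
most $Ce^{|\eta|^2/2}4^{-\ell}\leq C$. Applying Markov's inequality $k$ times
to this polynomial, we get
$$|S^{(k)}(0)|\leq C(\ell^2/\delta)^k\la\eta\ra^{|m|+n}
\leq C_k\la\eta\ra^{6k+|m|+n}.$$
But $e^{-|\eta|^2/2}S^{(k)}(0)$ is the Fourier transform of
$i^kP_k[f]e^{-|x|^2/2}$ at $\eta$. In view of \eqref{growth}, Hardy's theorem
shows that $P_k[f]$ is a polynomial.
\end{proof}

\subsection{A deformation of the twisted heat kernel}

Set
$$\vartheta(\lambda)=\lambda^2e^{-\lambda^2},\qquad
\varphi(\lambda)=\lambda\coth\lambda-\eps\,\vartheta(\lambda).$$
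The function $\vartheta$ is non-negative on the real axis and non-positive on
the imaginary axis. The first property will improve the decay of the Fourier
transform, and the second that of the function.

\begin{lem}\label{lem:phi}
If $\eps>0$ is small enough, then $\varphi$ has the following properties.

{\rm (i)} For $\lambda=\sigma+is$ with $|s|<\pi$,
$$\Re\varphi(\lambda)\geq s\cot s+c\min(1,|\lambda|^2).$$

{\rm (ii)} For each real $\lambda\neq0$ there is $\tau$ with
$1+\eps\vartheta(\lambda)\leq\tau\leq2$ and
$\varphi(\lambda)=\lambda\coth\tau\lambda$.
\end{lem}

\begin{proof}
(i) We use the expansion
$$\lambda\coth\lambda=1+\sum_{k\geq1}
\Big(2-\frac{k\pi}{k\pi+i\lambda}-\frac{k\pi}{k\pi-i\lambda}\Big).$$
Taking real parts and subtracting the value at $\sigma=0$, we get
$$\Re(\lambda\coth\lambda)-s\cot s
=\sum_{k\geq1}\sum_{\pm}
\frac{k\pi\sigma^2}{(k\pi\pm s)((k\pi\pm s)^2+\sigma^2)}
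\geq\frac{\sigma^2}{\pi^2+\sigma^2}.$$
The function $\Re\vartheta(\sigma+is)$ is even in $\sigma$. It is bounded in
the strip, together with its second derivatives, and it equals $-s^2e^{s^2}$
at $\sigma=0$. Thus $\Re\vartheta\leq-s^2+C\min(1,\sigma^2)$. For small
$\eps$ the two inequalities give (i).

(ii) For small $\eps$ and all real $\lambda\neq0$ we have
$$0\leq\eps\vartheta(\lambda)\leq\frac\lambda{\sinh2\lambda}
=\lambda\coth\lambda-\lambda\coth2\lambda .$$
So there is a solution $\tau\in[1,2]$. On this interval the derivative of
$\tau\mapsto\lambda\coth\tau\lambda$ has modulus
$\lambda^2/\sinh^2\tau\lambda\leq1$. Hence
$\eps\vartheta(\lambda)\leq\tau-1$.
\end{proof}

We fix such an $\eps$. The right invariant vector fields corresponding to
$X_1,\dots,X_{2n}$ act on $f^\lambda$ by
$\widetilde D_l=\partial_{x_l}-\frac i2\lambda\,\omega(X_l,x)$, and
$\W_\lambda(\widetilde D_lF)=-d\pi_\lambda(X_l)\W_\lambda(F)$.

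\begin{prop}\label{prop:blocks}
Let $m\in\Z$, $j\in\N_0$ and $\alpha\in\N_0^{2n}$ with $|\alpha|\leq j+m$.
Put $K=|m|+1$ and $J=2K+|\alpha|$. Then
$$f^\lambda(x)=\lambda^j(\pi^2+\lambda^2)^Je^{-(j+1)\lambda^2}\,
\widetilde D^\alpha e^{-\frac14\varphi(\lambda)|x|^2}$$
defines a function $f=f_{j,\alpha}$ in $\CE_m$.
\end{prop}

\begin{proof}
On the real axis $\varphi\geq1$, and all derivatives of $\varphi$ have
polynomial growth. So $f$ is a Schwartz function.

We begin with the second inequality in \eqref{Em}. Let $\lambda\neq0$ be
real and let $\tau$ be as in Lemma \ref{lem:phi}(ii). By \eqref{mehler}, the
Gaussian $e^{-\varphi(\lambda)|x|^2/4}$ is a multiple of $q_\tau^\lambda$,
with a factor at most $Ce^{2n|\lambda|}$. Expressing the $d\pi_\lambda(X_l)$
by creation and annihilation operators, we see that
$$\|d\pi_\lambda(X_{l_1}\cdots X_{l_k})w\|\leq C_k\|H_\lambda^{k/2}w\|$$
uniformly in $\lambda$. Consequently
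\begin{align*}
\|\pi_\lambda(f)w\|
&\leq C\vartheta(\lambda)^{j/2}\,
\big\|H_\lambda^{|\alpha|/2}e^{-\eps\vartheta(\lambda)H_\lambda}
e^{-H_\lambda}w\big\|\\
&\leq C\big\|(1+H_\lambda)^{(|\alpha|-j)/2}e^{-H_\lambda}w\big\| .
\end{align*}
In the last step we used that
$\vartheta^{j/2}e^{-\eps\vartheta E}\leq C(1+E)^{-j/2}$ for
$0\leq\vartheta\leq1$ and $E\geq0$. As $|\alpha|-j\leq m$, this is the
required bound.

We turn to the first inequality. The function
$\widetilde D^\alpha e^{-\varphi|x|^2/4}$ is the product of
$e^{-\varphi|x|^2/4}$ and a polynomial in $x,\lambda,\varphi$ whose degree is
at most $|\alpha|$ in $x$ and at most $|\alpha|$ in $\varphi$. In the closed
strip $|\Im\lambda|\leq\pi$, the only singularities of $\varphi$ are simple
poles at $\pm i\pi$. Each differentiation in $\lambda$ raises the order of
these poles in the prefactor by at most two, and its degree in $x$ by at most
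two. By the choice of $J$ we thus have, for $0\leq k\leq K$ and
$|\Im\lambda|<\pi$,
\begin{equation}\label{derivs}
|\partial_\lambda^kf^\lambda(x)|\leq C\la x\ra^{|\alpha|+2k}\,
e^{-(\Re\lambda)^2/2}\,e^{-\frac14\Re\varphi(\lambda)|x|^2}.
\end{equation}
For $k=0$ the same bound holds with an additional factor $|\lambda|^j$.

Let $x\neq0$, and let $s$ be the point where the supremum in
\eqref{distance} is attained. In the formula
$$(i\xi)^kf(x,\xi)=\frac1{2\pi}\int_\R
e^{-i\lambda\xi}\,\partial_\lambda^kf^\lambda(x)\,d\lambda$$
we move the contour to the line $\lambda=\sigma-is$. For $k=0$, Lemma
\ref{lem:phi}(i) gives
\begin{align*}
|f(x,\xi)|&\leq Ce^{-d^2/4}\la x\ra^{|\alpha|}\int_\R|\lambda|^j
e^{-\sigma^2/2}e^{-c\min(1,|\lambda|^2)|x|^2}\,d\sigma\\
&\leq Ce^{-d^2/4}\la x\ra^{|\alpha|-j-1}.
\end{align*}
Indeed, the part $|\lambda|\geq1$ of the integral is $O(e^{-c|x|^2})$, and
for $|\lambda|\leq1$ the integrand is at most
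$C\la x\ra^{-j}e^{-c\sigma^2\la x\ra^2}$.

If $|s|\leq1$, then $|\xi|\leq C|x|^2$ and $\la x\ra\asymp1+d$. We conclude
that
\begin{equation}\label{goal}
|f(x,\xi)|\leq C(1+d)^{m-1}e^{-d^2/4}.
\end{equation}
If $|s|\geq1$, then $|\lambda|\geq1$ on the whole line. Using \eqref{derivs}
with $k=0$ and $k=K$, we obtain
$$(1+|\xi|^K)|f(x,\xi)|\leq Ce^{-c|x|^2}e^{-d^2/4}.$$
So $|f|\leq C(1+d)^{-2K}e^{-d^2/4}$, and \eqref{goal} holds again. By
continuity it holds for $x=0$ as well. Now \eqref{sharp} finishes the proof.
\end{proof}

\subsection{The solutions in the equality case}

\begin{thm}\label{thm:heis}
Let $m\in\Z$. The map $f\mapsto(P_k[f])_{k\geq0}$ is injective on $\CE_m$,
and $P_k[f]$ is a polynomial of degree at most $k+m$. Conversely, given
finitely many polynomials $P_0,\dots,P_M$ on $\R^{2n}$ with
$\deg P_k\leq k+m$, there is a Schwartz function $f\in\CE_m$ with
$P_k[f]=P_k$ for $0\leq k\leq M$. In particular:

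{\rm (i)} $\CH(1,1)$ has infinite dimension modulo its subspace of functions
with $f^\lambda=c(\lambda)q_1^\lambda$.

{\rm (ii)} Every $\CE_m$ has infinite dimension, whereas
$\bigcap_m\CE_m=\{0\}$.
\end{thm}

\begin{proof}
The first sentence is Proposition \ref{prop:rigid}. For the converse, note
that $P_k[f_{j,\alpha}]=0$ for $k<j$. Since $\varphi(0)=1$, the polynomial
$P_j[f_{j,\alpha}]$ is a non-zero multiple of the Hermite polynomial
$e^{|x|^2/4}\partial^\alpha e^{-|x|^2/4}$. For $|\alpha|\leq j+m$ these span
all polynomials of degree at most $j+m$. Suppose that $f\in\CE_m$ has the
prescribed polynomials for $k<j$. By Proposition \ref{prop:rigid},
$P_j-P_j[f]$ has degree at most $j+m$. Adding a linear combination of the
$f_{j,\alpha}$, we can therefore achieve $P_j[f]=P_j$ without changing the
earlier polynomials. Induction on $j$, starting from $f=0$, proves the
converse.

If $f^\lambda=c(\lambda)q_1^\lambda$, then all $P_k[f]$ are radial. This
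gives (i). The first part of (ii) follows from the converse. If $f$ lies in
all $\CE_m$, then every $P_k[f]$ has negative degree, and so $f=0$.
\end{proof}

\begin{rem}
On $\R^N$ the analogue of $\CE_m$ has finite dimension for all $m$, and it is
zero for $m<0$. On $\H$ it follows from (ii) that there are non-zero
$f\in\CH(1,1)$ for which $f/q_1$ is integrable and tends to zero at infinity.
\end{rem}

\section{Appendix: Groups of step three with two generators}

The groups in Example \ref{ex}(a) have two generators and step four. With two
generators no lower step is possible. Steps one and two are covered by the
theorems of Hardy and Thangavelu, and the following result deals with step
three.

\begin{prop}
If $N=2$ and $r=3$, then $\CH(a,b)=\{0\}$ for $a<b$.
\end{prop}

\begin{proof}
Groups of step three are metabelian, so Subsection 2.3 applies. Let
$f\in\CH(a,b)$ and $a<b'<b$. The second inequality in \eqref{hardy} holds in
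the group $C^*$-algebra, hence in the left regular representation. That is,
$\|f*k\|\leq C\|q_b*k\|$ for all $k\in L^2(G)$. The choice
$k={\bf 1}_{[0,M]}(\CL)e^{(b'+1)\CL}q_1$ gives
$$\|{\bf 1}_{[0,M]}(\CL)e^{b'\CL}f\|\leq C\|q_{b-b'}\|\qquad(M>0).$$
So $f$ is in the domain of $e^{b'\CL}$. By \eqref{fibre}, $u=f^\lambda$ is in
the domain of $e^{b'L_\lambda}$ for almost all $\lambda$. Moreover,
$$|u(x)|\leq C\int_\fa q_a(x,p)\,dp=C'e^{-|x|^2/4a}.$$

For almost all $\lambda$ the field $B^\lambda_{12}$ is affine and not
constant. After an orthogonal change of variables and multiplication of $u$ by
a unimodular function, we may assume that
$$L_\lambda=-\partial_{x_1}^2+\big(-i\partial_{x_2}-P(x_1)\big)^2$$
with a quadratic polynomial $P\leq0$. The Fourier transform in $x_2$ turns
this into the operators $-\partial_{x_1}^2+(\tau-P)^2$. For $\tau\geq0$ they
are bounded below by $\tau^2$. Given $\phi\in C_c(\R)$, the entire function
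$$S(\tau)=\int_{\R^2}u(x)\phi(x_1)e^{-i\tau x_2}\,dx$$
therefore satisfies
$$|S(\tau)|\leq Ce^{a(\Im\tau)^2},\qquad
\int_0^\infty e^{2b'\tau^2}|S(\tau)|^2\,d\tau<\infty .$$
Put $S_1(\tau)=\int_0^1S(\tau+s)\,ds$. Then
$|S_1(\tau)|\leq Ce^{a(\Im\tau)^2}$ on $\C$, and
$|S_1(\tau)|\leq Ce^{-b'\tau^2}$ for $\tau\geq0$.

If $S_1\neq0$, then its indicator
$\iota(\theta)=\limsup_{\rho\to\infty}\rho^{-2}\log|S_1(\rho e^{i\theta})|$
satisfies $\iota(0)+\iota(\pi/2)\geq0$ (see \cite[Lecture 8]{L}). Here the
sum is at most $a-b'<0$, so $S_1=0$. Thus $S$ is periodic. Being square
integrable on $(0,\infty)$, it vanishes. As $\phi$ was arbitrary,
$f^\lambda=0$ for almost all $\lambda$, and $f=0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AHS} J. Avron, I. Herbst and B. Simon,
{\it Schr\"odinger operators with magnetic fields. I. General interactions},
Duke Math. J. {\bf 45} (1978).

\bibitem{BGG} R. Beals, B. Gaveau and P. Greiner,
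{\it Hamilton--Jacobi theory and the heat kernel on Heisenberg groups},
J. Math. Pures Appl. {\bf 79} (2000).

\bibitem{BTD} S. Ben Sa\"{\i}d, S. Thangavelu and V. N. Dogga,
{\it Uniqueness of solutions to Schr\"odinger equations on $H$-type groups},
J. Aust. Math. Soc. {\bf 95} (2013).

\bibitem{BDJ} A. Bonami, B. Demange and P. Jaming,
{\it Hermite functions and uncertainty principles for the Fourier and the
windowed Fourier transforms}, Rev. Mat. Iberoamericana {\bf 19} (2003).

\bibitem{CT} J. M. Combes and L. Thomas,
{\it Asymptotic behaviour of eigenfunctions for multiparticle Schr\"odinger
operators}, Comm. Math. Phys. {\bf 34} (1973).

\bibitem{E} N. Eldredge,
{\it Precise estimates for the subelliptic heat kernel on $H$-type groups},
J. Math. Pures Appl. {\bf 92} (2009).

\bibitem{FS} G. B. Folland and E. M. Stein,
{\it Hardy Spaces on Homogeneous Groups}, Princeton University Press, 1982.

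\bibitem{H} G. H. Hardy,
{\it A theorem concerning Fourier transforms},
J. London Math. Soc. {\bf 8} (1933).

\bibitem{HM} B. Helffer and A. Mohamed,
{\it Caract\'erisation du spectre essentiel de l'op\'erateur de Schr\"odinger
avec un champ magn\'etique}, Ann. Inst. Fourier {\bf 38} (1988).

\bibitem{KK} E. Kaniuth and A. Kumar,
{\it Hardy's theorem for simply connected nilpotent Lie groups},
Math. Proc. Cambridge Philos. Soc. {\bf 131} (2001).

\bibitem{K} T. Kato,
{\it Perturbation Theory for Linear Operators}, 2nd ed., Springer, 1976.

\bibitem{KTX} B. Kr\"otz, S. Thangavelu and Y. Xu,
{\it The heat kernel transform for the Heisenberg group},
J. Funct. Anal. {\bf 225} (2005).

\bibitem{L} B. Ya. Levin,
{\it Lectures on Entire Functions}, Amer. Math. Soc., 1996.

\bibitem{LM} J. Ludwig and D. M\"uller,
{\it Uniqueness of solutions to Schr\"odinger equations on $2$-step nilpotent
Lie groups}, Proc. Amer. Math. Soc. {\bf 142} (2014).

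\bibitem{NR} E. K. Narayanan and S. K. Ray,
{\it The heat kernel and Hardy's theorem on symmetric spaces of noncompact
type}, Proc. Indian Acad. Sci. Math. Sci. {\bf 112} (2002).

\bibitem{PT} S. Parui and S. Thangavelu,
{\it On theorems of Beurling and Hardy for certain step two nilpotent
groups}, Integral Transforms Spec. Funct. {\bf 20} (2009).

\bibitem{T1} S. Thangavelu,
{\it Revisiting Hardy's theorem for the Heisenberg group},
Math. Z. {\bf 242} (2002).

\bibitem{T2} S. Thangavelu,
{\it An Introduction to the Uncertainty Principle: Hardy's Theorem on Lie
Groups}, Progress in Mathematics 217, Birkh\"auser, 2004.

\bibitem{VSC} N. Th. Varopoulos, L. Saloff-Coste and T. Coulhon,
{\it Analysis and Geometry on Groups}, Cambridge University Press, 1992.

\end{thebibliography}

\end{document}
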